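\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\bV}{\mathbb V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\la}{\lambda}
\newcommand{\ZZ}{\Z_{++}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
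\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Complexity formulae for $\fq(n)$]{Complexity formulae for\\ the queer Lie superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the complexity and the $z$-complexity of an arbitrary finite dimensional representation of the queer supergroup $Q(n)$ through the dimensions of explicit rank varieties. The proof rests on the raising operators on weight diagrams which govern the simple characters. It follows that the formula found by Boe, Kujawa and Nakano for $\gl(m|n)$ fails for $\fq(n)$ whenever $n\ge2$, although it remains an upper bound.
\end{abstract}
\subjclass[2020]{Primary 17B10, 17B56.}
\maketitle

\section{Introduction}

Finite dimensional modules over a classical Lie superalgebra $\fg$ usually have infinite projective dimension. Their homological size is measured by the complexity $c(M)$, the rate of growth of a minimal projective resolution. Boe, Kujawa and Nakano proved that $c(M)\le\dim\fg_{\bar1}$ \cite{BKN2}. In \cite{BKN3} they computed the complexity of the Kac modules and the simple modules of $\gl(m|n)$, and found that
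\begin{equation}\label{BKN}
c(M)=\dim\cX_M+\dim\cV_{(\fg,\fg_{\bar0})}(M).
\end{equation}
Here $\cX_M$ is the associated variety of Duflo and Serganova \cite{DS}, and $\cV_{(\fg,\fg_{\bar0})}(M)$ is the cohomological support variety of \cite{BKN1}. They also introduced the $z$-complexity, which counts the indecomposable summands in the resolution.

This raised the problem of computing the complexity, and describing it geometrically, for the other classical Lie superalgebras. El Turkey \cite{E1,E2} confirmed \eqref{BKN} for the simple modules of $\osp(2|2n)$, $\osp(k|2)$ and the exceptional superalgebras. Boe and Kujawa \cite{BK} confirmed it for the thick Kac modules of the periplectic superalgebra. Complexity in category $\mathcal O$ is studied in \cite{CS}, and \cite{GN} is a recent account of the cohomology theory.

For the queer Lie superalgebra $\fq(n)$, the simple characters were determined by Penkov and Serganova \cite{PS} and by Brundan \cite{B1}. Su and Zhang \cite{SZ} recast Brundan's theorem in terms of independent raising moves on weight diagrams, and obtained a closed character formula by inverting these moves. Blocks were described by quivers for $n=2,3$ in \cite{M,GrS}, and Gorelik and Sherman \cite{GS} computed the Duflo--Serganova functors of rank one on simple modules.

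To our knowledge no formula for the complexity was available for general $n$. The method used for simple $\gl(m|n)$-modules relies on the complexity being the same for all simple modules of a block. We shall see that this is false for $\fq(n)$.

In this paper we solve the problem for all finite dimensional representations $M$ of the supergroup $Q(n)$, that is, for integer weights. We attach to $M$ rank varieties $\cV_j(M)\subset\C^{n-j}$ for $0\le j\le n/2$, and prove in Theorem \ref{main} that
\[
c(M)=\max_j\big(2j(n-j)+\dim\cV_j(M)\big).
\]
A similar formula gives the $z$-complexity. Theorem \ref{simple} evaluates both formulae for each simple module whose highest weight has an even number of zero entries. If the degree of atypicality is $r$, the answers are $2r(n-r)+r$ and $2r$. When the number of zeros is odd, Theorem \ref{main} still applies, but in terms of the highest weight we obtain only bounds. Corollary \ref{cor} compares our formula with \eqref{BKN}.

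The idea taken from \cite{B1,SZ} is that the crosses of a weight diagram move independently. We use it to split off a distant cross as a $Q(2)$-module, and to push crosses apart while controlling the $\Ext$ groups. The inversion formula of \cite{SZ} then supplies the nonvanishing needed for simple modules.

Section 2 fixes notation and defines the rank varieties. Section 3 derives the properties of simple modules that we need from the combinatorics of weight diagrams. The main results are proved in Section 4.

\section{Preliminaries}

\subsection{The queer Lie superalgebra}
The even part of $\fg=\fq(n)$ is $\gl_n$. The odd part is a second copy $\{\bar A\mid A\in\gl_n\}$, and
\[
[A,\bar B]=\overline{[A,B]},\qquad [\bar A,\bar B]=AB+BA.
\]
Let $G=Q(n)$, and let $\cF$ be the category of its finite dimensional rational supermodules over $\C$. The groups $\Hom$ and $\Ext$ include both parities. In isomorphisms and multiplicities we do not distinguish a module from its parity shift.

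The natural module $\bV$ has character $2(x_1+\dots+x_n)$ and admits an odd involution. Twisting the dual module by the automorphism $A\mapsto-A^t$, $\bar A\mapsto\sqrt{-1}\,\overline{A^t}$ gives a duality on $\cF$ which preserves characters and tensor products. The term \emph{self-dual} refers to this duality.

\subsection{Simple modules and Euler characters}
The simple modules $L(\la)$ are indexed by the set $\ZZ^n$ of weakly decreasing integer sequences in which only $0$ may be repeated. Let $z(\la)$ be the number of zero entries, let $\bar z(\la)\in\{0,1\}$ be its parity, and put $h(\la)=n-z(\la)$ and $\|\la\|=\max_k|\la_k|$. The module $L(\la)$ admits an odd involution if and only if $h(\la)$ is odd. The \emph{Euler character} of $\la$ is
\begin{equation}\label{euler}
\cE_\la=\frac{2^{\lfloor (h(\la)+1)/2\rfloor}}{z(\la)!}\sum_{w\in S_n}w\Bigg(x^\la\prod_{\substack{k<l\\(\la_k,\la_l)\ne(0,0)}}\frac{x_k+x_l}{x_k-x_l}\Bigg).
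\end{equation}

Let $V(\la)$ be the simple $GL_n$-module of highest weight $\la$. It is contained in $L(\la)$. Hence $L(\la)$ is a quotient of the projective module induced from $V(\la)$, which is $\Lambda\fg_{\bar1}\otimes V(\la)$ as a $GL_n$-module. So every $GL_n$-highest weight of $L(\la)$ differs from $\la$ by less than $n$ in each entry, and the projective cover $\cP(\la)$ satisfies
\begin{equation}\label{dimP}
\dim V(\la)\le\dim\cP(\la)\le2^{n^2}\dim V(\la).
\end{equation}

For $n=2$ and $a\ge1$ write $L_2(a)=L(a,-a)$. It is the space $V(a,-a)\otimes\C[\xi]/(\xi^2)$, with $\xi$ odd, on which $A$ acts through the first factor and
\begin{equation}\label{L2}
\bar A\ \text{ acts by }\ A\otimes\xi+\tr(A)\otimes\partial_\xi .
\end{equation}
Indeed, the relations follow from the polarised Cayley--Hamilton identity, because scalar matrices act by zero, and the module is clearly simple.

\subsection{Cohomology and induction}\label{sec:coh}
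For $N\in\cF$, the cohomology $H^*(G,N)=H^*(\fg,\fg_{\bar0};N)$ is computed by the complex of equivariant polynomial maps
\[
C(G,N)=(\C[\gl_n]\otimes N)^{GL_n},\qquad(\partial f)(A)=\bar Af(A),
\]
see \cite{BKN1}. The same holds for products of queer supergroups.

For $0\le j\le n/2$, let $P_j\subset G$ be the block lower triangular subgroup with Levi factor $G_j=Q(2)^j\times Q(n-2j)$. Let $\fp_j$ be its Lie superalgebra and $\fu_j$ the nilradical. The cohomology of $P_j$ is that of $\fp_j$ relative to the even part of the Levi factor, since the relative cochains with values in $\C[P_j]$ form the de Rham complex of an affine superspace. The cochain complex of a $P_j$-module $N$ is filtered with subquotients
\begin{equation}\label{HS}
C(G_j,\Lambda^p\fu_j^*\otimes N)[-p],\qquad p\ge0,
\end{equation}
where $\Lambda^p$ denotes the super exterior power.

We use two standard facts on induction from $P=P_1$, for which see \cite{PS,B2}. First, as a $GL_n$-module, $R^*\Ind_P^GW$ is the limit of a spectral sequence. Its initial terms are the classical cohomology groups attached to the composition factors of $W\otimes\Lambda(\fg_{\bar1}/\fp_{\bar1})^*$ over the even subgroup of $P$. Second, as a consequence,
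\begin{equation}\label{ind}
\sum_i(-1)^i\ch R^i\Ind_P^GW=\sum_{w\in S_n/(S_2\times S_{n-2})}w\Bigg(\ch W\prod_{k\le2<l}\frac{x_k+x_l}{x_k-x_l}\Bigg).
\end{equation}

\subsection{Complexity and rank varieties}
Let $\cP_\bullet$ be a minimal projective resolution of $M\in\cF$. The \emph{complexity} $c(M)$ is the least $c\in\N$ such that $\dim\cP_d=O(d^{c-1})$. The \emph{$z$-complexity} $c_z(M)$ is defined in the same way from the number of indecomposable summands of $\cP_d$. Put
\[
e_d(\mu)=\dim\Ext^d(M,L(\mu)).
\]
By \eqref{dimP}, up to bounded positive factors, the dimension and the number of summands of $\cP_d$ are respectively
\begin{equation}\label{sums}
\sum_\mu e_d(\mu)\dim V(\mu)\qquad\text{and}\qquad\sum_\mu e_d(\mu).
\end{equation}

Let $A\in\gl_n$ be such that $A^2$ is semisimple. On any module, the square of the operator $\bar A$ is the action of the matrix $A^2$. So $\bar A$ is a differential on the subspace of $M$ killed by $A^2$. Its cohomology $M_A$ is the \emph{Duflo--Serganova reduction} of $M$ \cite{DS,GS}. One has $(M^*)_A=(M_A)^*$, and $\cX_M=\{A\mid A^2=0,\ M_A\ne0\}$.

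\begin{definition}
For $u\in\C^j$ and $y\in\C^{n-2j}$, let
\[
A(u,y)=\diag\big(J(u_1),\dots,J(u_j),y_1,\dots,y_{n-2j}\big),\qquad J(t)=\begin{pmatrix}0&1\\t&0\end{pmatrix}.
\]
Its square is diagonal. The \emph{$j$-th rank variety} of $M$ is
\[
\cV_j(M)=\{(u,y)\mid M_{A(u,y)}\ne0\}.
\]
\end{definition}

Let $I_k$ be the identity matrix of the $k$-th block of size two, and let $F_k$ be its lower left matrix unit. Let $Z$ be the torus whose Lie algebra is spanned by $I_1,\dots,I_j$. For $A=A(u,y)$, the element $\bar F_k$ commutes with $A^2$, and
\begin{equation}\label{homotopy}
[\bar A,\bar F_k]=I_k.
\end{equation}
Hence the nonzero $Z$-weight spaces do not contribute, and $M_A=(M^Z)_A$.

\section{Combinatorics of simple modules}

\subsection{Weight diagrams}
We follow \cite{SZ}. The diagram of $\la\in\ZZ^n$ has vertices $0,1,2,\dots$. A vertex $i>0$ carries $\times$ if both $i$ and $-i$ are entries of $\la$. It carries $>$ if only $i$ is an entry, it carries $<$ if only $-i$ is, and it is \emph{empty} otherwise. Vertex $0$ carries a stack of $\lfloor z(\la)/2\rfloor$ crosses. The total number $r$ of crosses is the \emph{degree of atypicality}.

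The symbols $<$ and $>$ form the \emph{core}, so there are $n-2r-\bar z(\la)$ of them. Two simple modules have the same central character if and only if they have the same core \cite{S}. In particular, $r$ and the parities of $z(\la)$ and $h(\la)$ depend only on the central character.

Join each cross at a vertex $b>0$ by a \emph{cap} to the first empty vertex $b'>b$ such that equally many crosses and empty vertices lie strictly between $b$ and $b'$. The empty positive vertices which are not ends of caps are \emph{free}, and we list them as $f_1<f_2<\cdots$. The caps are non-crossing and pass over no free vertex. Only $n-z(\la)$ positive vertices are not free, so
\begin{equation}\label{short}
\text{every cap has length less than $n$,\quad and\quad $f_k\le n$ for $k\le z(\la)$.}
\end{equation}

\subsection{Raising operators}
The \emph{target} of a cross at a positive vertex is the other end of its cap. The target of the $p$-th cross from the top at vertex $0$ is $f_{2p-1+\bar z(\la)}$. To \emph{raise} a cross is to move it to its target.

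\begin{example}
For $\la=(5,3,2,0,0,0,-2,-5)$ there are crosses at $0,2,5$ and a symbol $>$ at $3$. The caps are $(2,4)$ and $(5,6)$, and the free vertices are $1,7,8,\dots$. The three targets are $7,4,6$.
\end{example}

\begin{theorem}[{\cite{B1}, in the form of \cite[\S3.2 and \S4.5]{SZ}}]\label{chars}
Write
\[
\cE_\la=\sum_\mu a_{\la\mu}\ch L(\mu),\qquad \ch L(\la)=\sum_\mu b_{\la\mu}\cE_\mu.
\]
\begin{enumerate}
\item If $\la$ is obtained from $\mu$ by raising a subset of its crosses simultaneously, then $a_{\la\mu}=2^{(z(\mu)-z(\la))/2}$. Otherwise $a_{\la\mu}=0$.
\item Label the crosses of $\mu$ by $1,\dots,r$, upwards at vertex $0$ and then from left to right. For $\theta\in\N^r$, obtain $R'_\theta(\mu)$ by raising the $r$-th cross $\theta_r$ times, then the $(r-1)$-th cross $\theta_{r-1}$ times, and so on, recomputing the targets after each move. Then
\[
b_{\la\mu}=2^{(z(\mu)-z(\la))/2}\sum_{\theta:\,R'_\theta(\mu)=\la}(-1)^{\theta_1+\dots+\theta_r}.
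\]
\end{enumerate}
\end{theorem}

Let $\la^0$ be the weight obtained from $\la$ by putting all its crosses at vertex $0$. Call $\la$ \emph{accessible} if $\bar z(\la)=0$, or if the first positive vertex outside the core is empty.

\begin{lemma}\label{nonzero}
If $\la$ is accessible, then $b_{\la\la^0}\ne0$.
\end{lemma}

\begin{proof}
Delete the vertices of the core, renumber the others, and write $\bar z=\bar z(\la)$. Now every cap has odd length, and $f_k\equiv k\pmod 2$. Consider the sum of the positions of the crosses, plus $\bar z$ times the number of crosses at positive vertices. Each raising move changes this number by an odd amount. So all terms of the sum for $b_{\la\la^0}$ have the same sign.

The sum is not empty. Let $a_1>\dots>a_s\ge1+\bar z$ be the positive positions of the crosses of $\la$. The top cross of $\la^0$ is raised to $1+\bar z$, and then one step at a time to $a_1$. The next cross reaches $a_2$ in the same way, and so on.
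\end{proof}

\subsection{Separated weights}
A cross which is far from all other symbols can be split off.

\begin{lemma}\label{split}
Let $\mu'\in\ZZ^{n-2}$ and $a\ge\|\mu'\|+4n$. Then $R^i\Ind_{P_1}^G\big(L_2(a)\boxtimes L(\mu')\big)$ is isomorphic to $L(a,\mu',-a)$ for $i=n-2$, and vanishes for other $i$.
\end{lemma}

\begin{proof}
The composition factors entering the spectral sequence of \S\ref{sec:coh} have highest weights $(b_1,b_2;\nu)$ with $|b_1-a|<n$, $|b_2+a|<n$ and $\|\nu\|<\|\mu'\|+2n$. After adding $(n-1,\dots,1,0)$, the first entry is the largest and the second is the smallest. By Bott's theorem the cohomology lies in degree $n-2$, and all its $GL_n$-highest weights have first entry greater than $a-n$. Let $\chi(a)$ be its character. It suffices to show that
\[
D(a):=\chi(a)-\ch L(a,\mu',-a)
\]
is zero.

Let $\nu'\in\ZZ^{n-2}$ satisfy $\|\nu'\|\le\|\mu'\|$. Suppose that $(a,\nu',-a)$ is obtained by raising some crosses of a weight $\mu$. By \eqref{short}, the cross at $a$ comes from a cross at a vertex $b>a-n$. All other symbols of $\mu$ lie at vertices at most $\|\nu'\|$. So the cap of this cross is $(b,b+1)$, and it has no influence on the other targets. Theorem \ref{chars}(1) therefore gives
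\[
\cE_{(a,\nu',-a)}=\sum_{\kappa'}a_{\nu'\kappa'}\big(\ch L(a,\kappa',-a)+\ch L(a-1,\kappa',1-a)\big).
\]
By \eqref{euler}, the left side equals $(-1)^{n-2}$ times the right side of \eqref{ind} with $\ch W=\cE_{(a,-a)}\cE_{\nu'}$. The sign comes from moving the entry $-a$ past $n-2$ others. Moreover $\cE_{(a,-a)}=\ch L_2(a)+\ch L_2(a-1)$.

Multiply by $b_{\mu'\nu'}$, which vanishes unless $\|\nu'\|\le\|\mu'\|$, and sum over $\nu'$. We get $D(a)+D(a-1)=0$ for all $a>\|\mu'\|+4n$. Hence $D(a)=\pm D(a')$ for every $a'\ge a$. All $GL_n$-highest weights in $D(a')$ have first entry greater than $a'-n$. Letting $a'$ grow shows that $D(a)=0$.
\end{proof}

\begin{definition}
For $a=(a_1,\dots,a_j)$ and $\mu'\in\ZZ^{n-2j}$ with $a_1>\dots>a_j>\|\mu'\|$, write
\[
\mu(a,\mu')=(a_1,\dots,a_j,\mu',-a_j,\dots,-a_1),\qquad |a|=a_1+\dots+a_j.
\]
The pair $(a,\mu')$ is \emph{separated} if consecutive terms of the sequence $a_1,\dots,a_j,\|\mu'\|$ differ by at least $4n$.
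\end{definition}

For a separated pair, Lemma \ref{split} and induction in stages give
\begin{equation}\label{factor}
R\Ind_{P_j}^G\big(L_2(a_1)\boxtimes\dots\boxtimes L_2(a_j)\boxtimes L(\mu')\big)\cong L(\mu(a,\mu'))[-\ell_j],
\end{equation}
where $\ell_j=\sum_{k=1}^j(n-2k)$.

\subsection{Moving a cross}
The next lemma reduces arbitrary weights to separated ones. Its proof uses the middle layer of a translated simple module. This device goes back to Vogan \cite{V}, and the calculus of caps is the one familiar from $\gl(m|n)$ \cite{BS}.

\begin{lemma}\label{move}
Let $M\in\cF$, and let $i>2n$ exceed the absolute value of every entry of every weight of $M$. Suppose that $\mu$ has a cross at $i-1$ and that its vertices $i$ and $i+1$ are empty. Let $\mu^+$ be obtained by moving this cross to $i$. Then for all $d$,
\[
e_d(\mu)\le e_{d-1}(\mu^+)+e_{d+1}(\mu^+).
\]
\end{lemma}

\begin{proof}
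\emph{Translation functors.} Let $\chi$ be the central character of $\mu$. Let $\chi'$ be the one whose core has in addition $<$ at $i$ and $>$ at $i+1$. Tensoring with $\bV$ and $\bV^*$ and projecting gives exact biadjoint functors $T$, from $\chi$ to $\chi'$, and $T^*$, from $\chi'$ to $\chi$.

For $\kappa$ with central character $\chi'$, let $\kappa^{\rm L}$ and $\kappa^{\rm R}$ be obtained by replacing these two core symbols with a single cross, at $i$ and at $i+1$ respectively. The Pieri rule for Euler characters \cite{B1} gives
\[
T\cE_{\kappa^{\rm L}}=T\cE_{\kappa^{\rm R}}=2\cE_\kappa,\qquad T^*\cE_\kappa=2\cE_{\kappa^{\rm L}}+2\cE_{\kappa^{\rm R}},
\]
and $T$ kills all other Euler characters. Declare the $\cE_\la$ orthonormal and put $p_\nu=\sum_\la a_{\la\nu}\cE_\la$. Then $T^*$ is the transpose of $T$, and $[N:L(\nu)]=\langle\ch N,p_\nu\rangle$ for every module $N$.

By Theorem \ref{chars}(1), $p_\nu$ is a weighted sum over independent choices: one end of each cap, and a subset of the crosses at $0$. By \eqref{short}, the caps meeting $i$ or $i+1$ lie beyond the vertex $n$. Changing them does not affect the targets of the crosses at $0$. Thus $T^*p_\kappa=2p_{\kappa^{\rm L}}$, and so
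\begin{equation}\label{TL}
\ch TL(\kappa^{\rm L})=2\ch L(\kappa),\qquad TL(\nu)=0\ \text{ if $\nu$ is not of the form $\kappa^{\rm L}$}.
\end{equation}

To compute $Tp_\nu$, we keep the choices with exactly one cross in $\{i,i+1\}$. There are four cases.
\begin{enumerate}
\item[(a)] If $(i,i+1)$ is a cap, then $\nu=\kappa^{\rm L}$ and $Tp_\nu=4p_\kappa$.
\item[(b)] If both vertices are free, then $Tp_\nu=0$.
\item[(c)] If exactly one is free, then $Tp_\nu=2p_\kappa$. Here $\kappa$ is obtained by erasing the cap that meets the other vertex, leaving its second end free.
\item[(d)] If they lie on different caps, then $Tp_\nu=2p_\kappa$. Here these two caps are replaced by a single cap joining their other ends.
\end{enumerate}
Now fix $\kappa$ with $\kappa^{\rm L}=\mu^+$, and put $N=T^*L(\kappa)$. The weight $\mu$ has the cap $(i-1,i)$, so (c) or (d) gives $Tp_\mu=2p_\kappa$. Consequently
\[
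[N:L(\mu^+)]=4,\qquad[N:L(\mu)]=2,\qquad[N:L(\nu)]\le2\ \text{ for }\nu\ne\mu^+.
\]

\emph{The structure of $N$.} We claim that all multiplicities are even in any subquotient of $N$ formed from socles and radicals. Such a subquotient inherits the odd involution of $\bV^*$. If $h(\kappa)$ is even, its composition factors have no odd automorphism, so each occurs as often as its parity shift. If $h(\kappa)$ is odd, the involution of $L(\kappa)$ anticommutes with that of $\bV^*$. Together they generate the matrix superalgebra $\End(\C^{1|1})$, so the subquotient is the sum of a module and its parity shift. This proves the claim.

The module $N$ is self-dual. By adjunction and \eqref{TL}, its socle and its top are sums of copies of $L(\mu^+)$. If the socle had length $4$, then $N/\soc N$ would have no simple quotient, contrary to $[N:L(\mu)]\ne0$. So the socle and the top have length $2$. The nonzero module $\soc N\cap\rad N$ has even length, whence $\soc N\subset\rad N$.

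The module $U=\rad N/\soc N$ is self-dual, and its multiplicities are at most $2$. Suppose that $L(\nu)$ occurs in $\soc U\cap\rad U$. Then it occurs there twice, so it is absent from the top of $U$. This contradicts self-duality. Hence $\rad U=0$, and $L(\mu)^{\oplus2}$ is a direct summand of $U$.

\emph{Conclusion.} By \eqref{TL} we have $TM=0$, so $\Ext^*(M,N)=0$. Therefore $\Ext^d(M,\rad N)\cong\Ext^{d-1}(M,N/\rad N)$, and
\begin{align*}
2e_d(\mu)\le\dim\Ext^d(M,U)&\le\dim\Ext^d(M,\rad N)+\dim\Ext^{d+1}(M,\soc N)\\
&=2e_{d-1}(\mu^+)+2e_{d+1}(\mu^+).\qedhere
\end{align*}
\end{proof}

\section{Complexity formulae}

\subsection{A complex supported on the rank variety}
Fix $j$ and put $m=n-2j$. For a $G_j$-module $N$, define
\[
K_j(N)=\big(\C[u_1,\dots,u_j]\otimes\C[\gl_m]\otimes N^Z\big)^{GL_m}.
\]
Its elements are polynomial maps $f(u,Y)$ with values in $N^Z$, equivariant in $Y\in\gl_m$. The differential is
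\[
(df)(u,Y)=\overline{\diag(J(u_1),\dots,J(u_j),Y)}\ f(u,Y).
\]
It squares to zero, because each $I_k$ kills $N^Z$ and the matrix $Y^2$ kills $f(u,Y)$. We give $u_k$ degree $2$ and the entries of $Y$ degree $1$. A vector of weight $(b_1,-b_1,\dots,b_j,-b_j;*)$ is given degree $b_1+\dots+b_j$. Then $d$ has degree $1$.

The complex $K_j(N)$ is a finitely generated graded module over the ring $R_j=\C[u]\otimes\C[\gl_m]^{GL_m}$, and $d$ is $R_j$-linear. Let $\pi:\C^j\times\C^m\to\operatorname{Spec}R_j$ be the quotient by $S_m$. For $M\in\cF$ and a $Q(m)$-module $W$, write $H_j(M,W)$ for the cohomology of $K_j(M^*\otimes W)$.

\begin{lemma}\label{support}
The support of $H_j(M,W)$ is contained in $\pi(\cV_j(M))$ for every $W$. The union of these supports over a suitable finite set of simple modules $W$ is equal to $\pi(\cV_j(M))$. In particular, $\cV_j(M)$ is closed and stable under $(u,y)\mapsto(s^2u,sy)$.
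\end{lemma}

\begin{proof}
Put $N=(M^*)^Z$. Fix a point $(u^0,y)$, and let $A=A(u^0,y)$. The centraliser $C$ of $y$ in $GL_m$ is reductive, and $\bar A$ squares to $y^2$ on $N$.

Suppose that $M_A=0$. Then there is an odd $\eta\in\End(N)^C$ with $[\bar A,\eta]=1$. On the kernel of $y^2$ we take a $C$-equivariant contraction. On an eigenspace with eigenvalue $t\ne0$ we take $\bar A/2t$. As the orbit of $y$ is closed, $\eta$ extends to an equivariant polynomial map from $\gl_m$ to the odd part of $\End(N)$.

The operator $\Theta=[d,\eta\otimes1]$ on $K_j(M^*\otimes W)$ induces zero on cohomology. It is given by an equivariant polynomial map $\Theta(u,Y)\in\End(N)$ with $\Theta(u^0,y)=1$. The coefficients of its characteristic polynomial lie in $R_j$. By the Cayley--Hamilton theorem, $\det\Theta$ annihilates $H_j(M,W)$. Hence $\pi(u^0,y)$ is not in the support.

Conversely, suppose that $\pi(u^0,y)$ lies outside the support of $H_j(M,W)$ for each composition factor $W$ of the $Q(m)$-module $N^*$. By long exact sequences, the same holds for every subquotient $W$ of $N^*$. It also holds after specialising $u$ to $u^0$, since the complexes are free over $\C[u]$.

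Let $\delta=\overline{A(u^0,0)}$, which acts with square zero on $N$ and on $N^*$. Consider
\[
\big(\C[\gl_m]\otimes N\otimes N^*\big)^{GL_m}\quad\text{with differential}\quad[\delta+\bar Y,-].
\]
The operator $\delta$ is zero on $W=\delta N^*$ and on $W=N^*/\delta N^*$. So this complex is an extension of two of the specialised complexes above, and it is exact locally at $\pi(u^0,y)$. Thus
\[
g(Y)\,{\rm id}_N=[\delta+\bar Y,\eta(Y)]
\]
for some equivariant map $\eta$ and some invariant $g$ with $g(y)\ne0$. The operator $\eta(y)$ commutes with $C$, hence with $y^2$. Evaluating at $y$ gives $N_A=0$, and so $M_A=0$.

The last assertion follows because the modules $H_j(M,W)$ are graded and $\cV_j(M)$ is $S_m$-stable.
\end{proof}

\subsection{Extension groups}
We first treat one factor $Q(2)$, for which $Z$ is the group of scalar matrices. The gradings are as above.

\begin{lemma}\label{two}
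Let $(N,\delta)$ be a complex of $Q(2)$-modules, with $\delta$ odd. Let $a\ge1$ bound the absolute values of the entries of all weights of $N$. There is a natural quasi-isomorphism, lowering degrees by $a$,
\[
\big(C(Q(2),N\otimes L_2(a)),\ \delta+\partial\big)\longrightarrow\big(\C[u]\otimes N^Z,\ \delta+\overline{J(u)}\big).
\]
\end{lemma}

\begin{proof}
We may assume that $N=N^Z$. Write $V=V(a,-a)$, and let $\phi\in V^*$ be a lowest weight vector. It is a cyclic vector for $J(u)$, for every value of $u$. Restriction to the matrices $t+J(u)$, followed by $\phi$, defines a map
\begin{equation}\label{slice}
(\C[\gl_2]\otimes N\otimes V)^{GL_2}\longrightarrow\C[t,u]\otimes N .
\end{equation}
We show that it is bijective, working with one term of $N$ at a time.

By Kostant's theorem \cite{K}, the source is free over $\C[\gl_2]^{GL_2}=\C[t,u]$. Its rank is the dimension of the zero weight space of $N\otimes V$, which is $\dim N$ by the choice of $a$. Its fibre at $(t,u)$ is the space of maps $V^*\to N$ commuting with $J(u)$. Such a map is determined by its value at $\phi$. So \eqref{slice} is injective on every fibre, and hence bijective.

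Conjugation by diagonal matrices takes $s(t+J(u))$ to $st+J(s^2u)$. It follows that \eqref{slice} lowers degrees by $a$, when $t$ is given degree $1$.

On the values of equivariant maps, the actions of $J(u)$ on $V$ and on $N$ are opposite. By \eqref{L2}, our complex therefore becomes $B\oplus B\xi$, where $B=\C[t,u]\otimes N$, with differential
\[
d=\delta+\overline{t+J(u)}-J(u)\,\xi+2t\,\partial_\xi .
\]
Here all matrices act on $N$. The subspace $tB\oplus B\xi$ is a subcomplex. It is acyclic, because the component $B\xi\to tB$ of $d$ is bijective. The quotient is the required complex.
\end{proof}

\begin{theorem}\label{ext}
For each $M\in\cF$ there is an integer $n_M$ with the following property. If $(a,\mu')$ is separated and all entries of $a=(a_1,\dots,a_j)$ exceed $n_M$, then for all $d$,
\[
\Ext^d\big(M,L(\mu(a,\mu'))\big)\cong H_j^{\,d+\ell_j-|a|}(M,L(\mu')).
\]
\end{theorem}

\begin{proof}
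For $j=0$ this is the description of cohomology in \S\ref{sec:coh}. Let $j\ge1$, and put $W=L_2(a_1)\boxtimes\dots\boxtimes L_2(a_j)\boxtimes L(\mu')$. By \eqref{factor} and Frobenius reciprocity, the left side is $H^{d+\ell_j}(P_j,M^*\otimes W)$.

As $Z$ acts trivially on $W$, the subquotients \eqref{HS} are the complexes
\[
C(G_j,N^p\otimes W)[-p],\qquad N^p=(\Lambda^p\fu_j^*\otimes M^*)^Z.
\]
The element $I=\sum_k(j+1-k)I_k$ has only positive eigenvalues on $\fu_j^*$. Hence $N^p=0$ for large $p$. Choose $n_M$ to bound the absolute values of the entries of the weights of all $N^p$, for all $j$.

Apply Lemma \ref{two} to each factor $Q(2)$ in turn. The differentials of the other factors play the role of $\delta$. This replaces $C(G_j,N^p\otimes W)$ by $K_j(N^p\otimes L(\mu'))$ and lowers degrees by $|a|$.

For $p>0$ the latter complex is acyclic. To see this, let $\sum_k(j+1-k)\bar F_k$ act on the tensor factor $\Lambda^p\fu_j^*$ alone. By \eqref{homotopy}, its commutator with the differential is the action of $I$ on that factor, which is invertible. Only the term $p=0$ remains, and it gives the result.
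\end{proof}

\subsection{The complexity of an arbitrary module}

\begin{theorem}\label{main}
Let $M$ be a nonzero finite dimensional representation of $Q(n)$. Then
\begin{align*}
c(M)&=\max_j\big(2j(n-j)+\dim\cV_j(M)\big),\\
c_z(M)&=\max_j\big(j+\dim\cV_j(M)\big),
\end{align*}
where $j$ runs over the integers $0\le j\le n/2$ for which $\cV_j(M)$ is not empty.
\end{theorem}

\begin{proof}
Put $w_j=\dim\cV_j(M)$ and
\[
\gamma_j=\binom n2-\binom{n-2j}2=2j(n-j)-j.
\]
Write $h_{j,\mu'}(e)=\dim H_j^e(M,L(\mu'))$. This function vanishes for $e\ll0$. By Lemma \ref{support}, it is identically zero if $\cV_j(M)$ is empty, and it is $O(e^{w_j-1})$ otherwise. We estimate the two sums in \eqref{sums}. Constants may depend on $M$.

\emph{Upper bounds.} Enlarge $n_M$ so that it exceeds $2n$ and the absolute values of the entries of all weights of $M$. If $e_d(\mu)\ne0$, then $\mu$ has the same core as some composition factor of $M$. So all its symbols beyond the vertex $n_M$ are crosses. That is, $\mu=\mu(a,\mu')$ with $\|\mu'\|\le n_M$ and all $a_k>n_M$. There are finitely many possible pairs $(j,\mu')$, and we fix one.

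Put $a_k^\sharp=a_k+4n(j+1-k)$, so that $(a^\sharp,\mu')$ is separated. Move the cross at $a_1$ to $a_1^\sharp$ one step at a time, then the cross at $a_2$ to $a_2^\sharp$, and so on. Lemma \ref{move} applies at each step, and the number of steps does not depend on $a$. Together with Theorem \ref{ext}, this gives a constant $C$ such that
\begin{equation}\label{bound}
e_d(\mu(a,\mu'))\le C\sum_{|s|\le C}h_{j,\mu'}(d+s-|a|).
\end{equation}

For $j=0$, the contribution to both sums is $O(d^{w_0-1})$. Let $j\ge1$. The right side of \eqref{bound} vanishes unless $|a|=O(d)$. In that range Weyl's dimension formula gives $\dim V(\mu)=O(d^{\gamma_j})$, and there are $O(d^{j-1})$ tuples $a$ for each value of $|a|$. Also $\sum_{e\le d}h_{j,\mu'}(e)=O(d^{w_j})$. So the contributions to the two sums are
\[
O(d^{\gamma_j+j+w_j-1})\qquad\text{and}\qquad O(d^{j+w_j-1}).
\]
These are the required upper bounds.

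\emph{Lower bounds.} Suppose that $\cV_j(M)$ is not empty. By Lemma \ref{support}, there is a $\mu'$ for which $H_j(M,L(\mu'))$ is nonzero of Krull dimension $w_j$. Hence $\sum_{e\le d/2}h_{j,\mu'}(e)$ is at least a positive multiple of $d^{w_j}$ for large $d$.

Consider the tuples $a$ with $|a|\le d/2$ for which $a_j$ and all the differences $a_k-a_{k+1}$ are at least $d/4n^2$. For large $d$, their number is at least a positive multiple of $d^j$, and Theorem \ref{ext} applies to each of them. For these tuples $\dim V(\mu(a,\mu'))$ is at least a positive multiple of $d^{\gamma_j}$.

Adding up \eqref{sums} over all degrees up to $d$, we therefore get at least positive multiples of $d^{\gamma_j+j+w_j}$ and $d^{j+w_j}$ respectively. Thus $c(M)\ge2j(n-j)+w_j$ and $c_z(M)\ge j+w_j$.
\end{proof}

\subsection{The complexity of simple modules}

\begin{theorem}\label{simple}
Let $\la\in\ZZ^n$ have degree of atypicality $r$, and put $\bar z=\bar z(\la)$.
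\begin{enumerate}
\item One has $c(L(\la))\le2r(n-r)+r+\bar z$ and $c_z(L(\la))\le2r+\bar z$.
\item If $\la$ is accessible, then $c(L(\la))\ge2r(n-r)+r$ and $c_z(L(\la))\ge2r$.
\end{enumerate}
In particular, if $\la$ has an even number of zero entries, then
\[
c(L(\la))=2r(n-r)+r,\qquad c_z(L(\la))=2r.
\]
\end{theorem}

\begin{proof}
(1) Let $A=A(u,y)$, and let $n'$ be the number of zero entries of $y$. Then $\fg_A=\fq(n')$, and every composition factor of $L(\la)_A$ has the same core as $\la$; see \cite{DS,GS}. We recall the reason. The PBW theorem gives $U(\fg)_A=U(\fq(n'))$. So the centre of $U(\fg)$ acts on every $M_A$ through a homomorphism $\psi$ to the centre of $U(\fq(n'))$. If $\nu\in\ZZ^{n'}$ has positive entries, then $L(\nu)$ is a summand of $L(\nu,0,\dots,0)_A$. Such weights are Zariski dense. Hence, for all $\nu$, the map $\psi$ pulls the central character of $\nu$ back to that of $(\nu,0,\dots,0)$.

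It follows that $L(\la)_A\ne0$ implies $n'\ge n-2r-\bar z$. In other words, $y$ has at most $2r+\bar z-2j$ nonzero entries. So $\cV_j(L(\la))$ is empty for $j>r$, and has dimension at most $2r+\bar z-j$ for $j\le r$. The expression $2j(n-j)+2r+\bar z-j$ increases with $j$ in this range, so (1) follows from Theorem \ref{main}.

(2) Take $j=r$ and $A=A(u,0)$ for any $u\in\C^r$. Let
\[
g=\diag(1,-1,\dots,1,-1,s_1,\dots,s_{n-2r})\in GL_n.
\]
Then $g$ commutes with $A^2$ and anticommutes with $\bar A$. The operator $\bar A$ is bijective on each eigenspace of $A^2$ with nonzero eigenvalue, so $g$ has trace zero there. On the kernel of $A^2$, the traces of $g$ on the image and the coimage of $\bar A$ are opposite. Hence the ordinary trace of $g$ on $L(\la)_A$ equals
\[
(\ch L(\la))(g)=\sum_\mu b_{\la\mu}\,\cE_\mu(g).
\]

Substituting $x_1=-x_2$ in \eqref{euler} kills every term except those in which both variables correspond to zero entries of $\mu$. In the surviving terms, the factors involving these two variables cancel. So the result is the Euler character of $\mu$ with two zeros deleted if $z(\mu)\ge2$, and is zero otherwise.

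After $r$ such substitutions only $\mu=\la^0$ survives. The trace is thus $b_{\la\la^0}$ times an Euler character in $s_1,\dots,s_{n-2r}$. By Lemma \ref{nonzero} it is not identically zero, and so $L(\la)_A\ne0$. Therefore $\dim\cV_r(L(\la))\ge r$, and Theorem \ref{main} gives (2).
\end{proof}

\subsection{A corollary}
We now compare Theorem \ref{main} with \eqref{BKN}.

\begin{corollary}\label{cor}
For every nonzero $M\in\cF$,
\[
\dim\cX_M\le c(M)\le\dim\cX_M+\dim\cV_{(\fg,\fg_{\bar0})}(M),\qquad c(M)\le\binom{n+1}2.
\]
The trivial module has complexity $\binom{n+1}2$. For this module, the right side of \eqref{BKN} exceeds the left side by $\lfloor n/2\rfloor$.
\end{corollary}

\begin{proof}
By Lemma \ref{support}, $\cV_j(M)$ is nonempty if and only if it contains the origin. The matrix $A(0,0)$ represents the orbit of square-zero matrices of rank $j$, and this orbit has dimension $2j(n-j)$. So $\dim\cX_M$ is the largest value of $2j(n-j)$ with $\cV_j(M)$ nonempty.

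The variety $\cV_{(\fg,\fg_{\bar0})}(M)$ is the union of the supports of the modules $\Ext^*(M,W)=H_0(M,W)$ \cite{BKN1}. By Lemma \ref{support}, its dimension is $\dim\cV_0(M)$.

If $(u,y)\in\cV_j(M)$, then $(\sqrt{u_1},-\sqrt{u_1},\dots,\sqrt{u_j},-\sqrt{u_j},y)\in\cV_0(M)$. Indeed, the blocks with $u_k\ne0$ are diagonalisable. The blocks $J(0)$ can be conjugated to their multiples $sJ(0)$ without changing $A^2$, and acyclicity is an open condition in $s$. Hence $\dim\cV_j(M)\le\dim\cV_0(M)$, and the first two inequalities follow from Theorem \ref{main}.

Finally, $\dim\cV_j(M)\le n-j$, with equality for $M=\C$. The largest value of $(2j+1)(n-j)$ is $\binom{n+1}2$. For $M=\C$, the right side of \eqref{BKN} is $\lfloor n^2/2\rfloor+n$.
\end{proof}

The last example shows that accessibility cannot be omitted from Theorem \ref{simple}(2), and that complexity is not constant on the simple modules of a block.

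\begin{example}
Let $n=2r+1\ge3$. Let $L=L(1,0,\dots,0,-1)$, which lies in the block of the trivial module. It is the module $\mathfrak{psq}(n)=\mathfrak{sq}(n)/\C$, where $\mathfrak{sq}(n)\subset\fg$ consists of the elements with traceless odd part. Let $A=A(u,y)$, and let $n'$ be the number of zero entries of $y$.

If $n'\ge1$, the long exact sequences give $L_A=\mathfrak{psq}(n')$, which vanishes only for $n'=1$. If $n'=0$, then $\fg_A=0$ and $\mathfrak{sq}(n)_A$ is one-dimensional. The identity matrix equals $[\bar A,\bar B]$, where
\[
B=F_1+\dots+F_j+\diag\big(0,\dots,0,1/(2y_1),\dots,1/(2y_{n-2j})\big).
\]
So its class spans $\mathfrak{sq}(n)_A$ exactly when $\tr B\ne0$. In this case, therefore, $L_A\ne0$ if and only if $\sum_l1/y_l=0$.

Thus $\cV_j(L)$ is the zero set of the elementary symmetric polynomial of degree $n-2j-1$ in $y$. It is empty for $j=r$, and has dimension $n-j-1$ for $j<r$. Theorem \ref{main} gives
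\[
c(L)=\binom{n+1}2-4.
\]
For $n=3$, the modules $\C$ and $L$ have complexities $6$ and $2$.
\end{example}

\begin{thebibliography}{BKN3}

\bibitem[BK]{BK} B.D. Boe, J.R. Kujawa, Complexity and support varieties for type P Lie superalgebras. {\sl Math. Res. Lett.} {\bf30} (2023).

\bibitem[BKN1]{BKN1} B.D. Boe, J.R. Kujawa, D.K. Nakano, Cohomology and support varieties for Lie superalgebras. {\sl Trans. Amer. Math. Soc.} {\bf362} (2010) 6551--6590.

\bibitem[BKN2]{BKN2} B.D. Boe, J.R. Kujawa, D.K. Nakano, Complexity and module varieties for classical Lie superalgebras. {\sl Int. Math. Res. Not.} (2011) 696--724.

\bibitem[BKN3]{BKN3} B.D. Boe, J.R. Kujawa, D.K. Nakano, Complexity for modules over the classical Lie superalgebra $\gl(m|n)$. {\sl Compos. Math.} {\bf148} (2012) 1561--1592.

\bibitem[B1]{B1} J. Brundan, Kazhdan--Lusztig polynomials and character formulae for the Lie superalgebra $\fq(n)$. {\sl Adv. Math.} {\bf182} (2004) 28--77.

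\bibitem[B2]{B2} J. Brundan, Modular representations of the supergroup $Q(n)$, II. {\sl Pacific J. Math.} {\bf224} (2006) 65--90.

\bibitem[BS]{BS} J. Brundan, C. Stroppel, Highest weight categories arising from Khovanov's diagram algebra IV: the general linear supergroup. {\sl J. Eur. Math. Soc.} {\bf14} (2012) 373--419.

\bibitem[CS]{CS} K. Coulembier, V. Serganova, Homological invariants in category $\mathcal O$ for the general linear superalgebra. {\sl Trans. Amer. Math. Soc.} {\bf369} (2017) 7961--7997.

\bibitem[DS]{DS} M. Duflo, V. Serganova, On associated variety for Lie superalgebras. arXiv:math/0509198.

\bibitem[E1]{E1} H. El Turkey, Complexity of modules over classical Lie superalgebras. {\sl J. Algebra} {\bf445} (2016) 365--393.

\bibitem[E2]{E2} H. El Turkey, Complexity of simple modules over the Lie superalgebra $\osp(k|2)$. {\sl J. Pure Appl. Algebra} {\bf222} (2018) 181--190.

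\bibitem[GS]{GS} M. Gorelik, A. Sherman, On the Duflo--Serganova functor for the queer Lie superalgebra. {\sl Adv. Math.} {\bf441} (2024) 109552.

\bibitem[GN]{GN} N. Grantcharov, D.K. Nakano, Cohomology and representation theory for Lie superalgebras. arXiv:2610.25642.

\bibitem[GrS]{GrS} N. Grantcharov, V. Serganova, Extension quiver for Lie superalgebra $\fq(3)$. {\sl SIGMA} {\bf16} (2020) 141.

\bibitem[K]{K} B. Kostant, Lie group representations on polynomial rings. {\sl Amer. J. Math.} {\bf85} (1963) 327--404.

\bibitem[M]{M} V. Mazorchuk, Classification of simple $\fq_2$-supermodules. {\sl Tohoku Math. J.} {\bf62} (2010) 401--426.

\bibitem[PS]{PS} I. Penkov, V. Serganova, Characters of irreducible $G$-modules and cohomology of $G/P$ for the Lie supergroup $G=Q(N)$. {\sl J. Math. Sci.} {\bf84} (1997) 1382--1412.

\bibitem[S]{S} A.N. Sergeev, The centre of enveloping algebra for Lie superalgebra $Q(n,\C)$. {\sl Lett. Math. Phys.} {\bf7} (1983) 177--179.

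\bibitem[SZ]{SZ} Y. Su, R.B. Zhang, Character and dimension formulae for queer Lie superalgebra. {\sl Comm. Math. Phys.} {\bf333} (2015) 1465--1481.

\bibitem[V]{V} D.A. Vogan, Irreducible characters of semisimple Lie groups II: the Kazhdan--Lusztig conjectures. {\sl Duke Math. J.} {\bf46} (1979) 805--859.

\end{thebibliography}
\end{document}
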